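\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\iy}{\infty}
\newcommand{\bl}{\bar\ell}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{Sampling from exchangeable coalescents\\ without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the almost sure growth of the number of segregating sites and of the number of alleles in a large sample from an arbitrary $\Xi$-coalescent with neutral mutations. The growth rate is in general random, and is obtained from a scalar equation driven by the Poisson process of reproduction events. The two counts are asymptotically equal if and only if the coalescent has no dust. We give a necessary and sufficient condition on $\Xi$ for a deterministic law of large numbers to hold in probability. This law holds almost surely for every regular coalescent without dust, in particular for every $\Lambda$-coalescent without dust. More generally it holds almost surely under a doubly exponential bound on the rate of large events, and the order of this bound is optimal. Coming down from infinity is never assumed.
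\end{abstract}

\section{Introduction}

When the genealogy of a sample is Kingman's coalescent \cite{king}, the genetic variation in the sample is described exactly by the formula of Ewens \cite{ewens}. Populations in which a few individuals may have very many offspring lead to other genealogies. These are the $\Lambda$-coalescents of Pitman \cite{pit} and Sagitov \cite{sag} and, when several mergers may occur at once, the $\Xi$-coalescents of M\"ohle and Sagitov \cite{ms} and Schweinsberg \cite{sch}. For such models one looks for asymptotic formulae as the sample size $n$ grows. The basic statistics are the number $S_n$ of segregating sites and the number $A_n$ of alleles.

Limic \cite[Theorem 3]{lim} proved that if a $\Xi$-coalescent comes down from infinity and satisfies a regularity condition (R), then $S_n$ and $A_n$ are both equivalent in probability to $\gamma\ell(n)$. Here $\gamma$ is the mutation rate and $\ell$ is an explicit function. Berestycki, Berestycki and Limic \cite{bbl2} obtained the same for $\Lambda$-coalescents that come down from infinity, with almost sure convergence under strong regular variation, and conjectured that coming down from infinity is unnecessary. Diehl and Kersting \cite{dk} proved $L^1$ convergence of $S_n/\ell(n)$ for all $\Lambda$-coalescents without dust. The Bolthausen--Sznitman coalescent had been treated earlier, for both statistics, in \cite{drm,bg}.

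Random limits are known in two situations. With dust, $S_n/n$ and $A_n/n$ converge to exponential functionals of a subordinator, see M\"ohle \cite{moe}, Freund and M\"ohle \cite{fm} and Freund \cite{fre}. The behavior of $A_n$ for the full class of $\Xi$-coalescents is stated as an open problem in \cite{fm}. Gonz\'alez Casanova et al.~\cite{gmss} found random scaling limits for the Dirichlet coalescents, a non-regular family that comes down from infinity. They ask for conditions separating deterministic from random behavior.

The present article treats all $\Xi$-coalescents. Theorem \ref{T1} gives almost sure equivalents of $S_n$ and $A_n$ with no hypothesis on $\Xi$. Theorem \ref{T2} characterizes the measures $\Xi$ for which the equivalent can be taken deterministic, in probability. Theorem \ref{T3} makes this deterministic law almost sure under a condition much weaker than (R).

In \cite{bbl1,lim0,lim} the number of lineages is compared with the solution of a deterministic equation. The comparison works because errors are not amplified along the flow, a principle developed further by Bansaye \cite{ban}. We use the same principle, but we condition on the reproduction events and average only over the choices made by the lineages. The resulting estimate (Proposition \ref{PN}) has a constant that does not depend on $\Xi$. Regularity then matters only in the study of a scalar random equation.

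We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ is bounded away from $0$ and $\iy$. Section \ref{S2} describes the model, Section \ref{S3} states the results and some consequences, and Section \ref{S4} contains the proofs.

\section{Definitions and preliminaries}\label{S2}

\subsection{The model}

Let $\Delta=\{x=(x_1,x_2,\dots):x_1\ge x_2\ge\dots\ge0,\ \sum_ix_i\le1\}$, and put $|x|=\sum_ix_i$ and $\|x\|^2=\sum_ix_i^2$. Let $\Xi$ be a probability measure on $\Delta$, and set
\[
a=\Xi(\{0\}),\qquad \nu(dx)=\ind{x\ne0}\,\Xi(dx)/\|x\|^2 .
\]
Let $\pi$ be a Poisson point process with intensity $dt\otimes\nu(dx)$, and let $(\FF_t)$ be its filtration. Sums and products indexed by time run over the atoms $(s,x_s)$ of $\pi$. We write $\E_\pi$ for conditional expectation given $\pi$.

The $\Xi$-coalescent $(\Pi(t))_{t\ge0}$ starts from the partition of $\N$ into singletons. At an atom $(s,x)$ each block independently takes color $i$ with probability $x_i$, or a color of its own with probability $1-|x|$, and blocks of equal color merge. In addition each pair of blocks merges at rate $a$. See \cite{sch} for the construction. Let $N^n(t)$ be the number of blocks that meet $\{1,\dots,n\}$, and $\tau^n=\inf\{t:N^n(t)=1\}$. The coalescent \emph{comes down from infinity} if $\sup_nN^n(t)<\iy$ for all $t>0$, almost surely. It \emph{has dust} if
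\[
a=0\quad\text{and}\quad\int|x|\,\nu(dx)<\iy,
\]
and is \emph{dust-free} otherwise. With dust, a positive fraction of the individuals are singletons at small times \cite[Proposition 30]{sch}, so a coalescent that comes down from infinity is dust-free.

As in the lookdown construction \cite{dk99}, let $T_k$ be the time at which $k$ ceases to be the least element of its block, with $T_1=\iy$. The genealogical tree is the disjoint union of the \emph{lines} $\{k\}\times[0,T_k)$. The tree of the first $n$ individuals consists of lines $1,\dots,n$. Put
\[
L_n=\sum_{k=2}^nT_k=\int_0^\iy(N^n(t)-1)\,dt .
\]
Given $\Pi$, marks (mutations) fall on the lines as independent Poisson processes of rate $\gamma>0$. A mark on the tree of the first $n$ individuals is \emph{open} if it is the first mark on the ancestral path of at least one of them, and \emph{closed} otherwise. The first mark of each line is open. Let $M^n(t)$, $M^{n;o}(t)$ and $M^{n;c}(t)$ count all, open and closed marks up to time $t$, and set
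\[
S_n=M^n(\tau^n),\qquad A_n=M^{n;o}(\tau^n).
\]
Then $S_n$ is the number of segregating sites, and $A_n$ is the number of alleles up to an error of at most one.

\subsection{Deterministic and random speeds}

Following \cite{lim}, define
\[
\psi_x(q)=\sum_i(e^{-qx_i}-1+qx_i),\quad
\psi(q)=\frac{aq^2}2+\int\psi_x(q)\,\nu(dx),\quad
\ell(n)=\int_1^n\frac{q}{\psi(q)}\,dq .
\]
The regularity condition of \cite{lim} is
\begin{equation}\label{R}\tag{R}
\int|x|^2\,\nu(dx)<\iy .
\end{equation}
It holds for all $\Lambda$-coalescents, that is, when $x_2=0$ for $\Xi$-almost every $x$.

For real $q\ge1$ put
\[
f_x(q)=q(1-|x|)+\sum_i\big(1-(1-x_i)^q\big),\qquad \mu_x(q)=q-f_x(q).
\]
If $K_x(b)$ is the number of distinct colors taken by $b$ blocks at an event of type $x$, then $\E K_x(b)=f_x(b)$. Let $V^q$ be the solution in $[1,q]$ of
\begin{equation}\label{EV}
V^q(t)=q-\frac a2\int_0^tV^q(s)\big(V^q(s)-1\big)\,ds-\sum_{s\le t}\mu_{x_s}\big(V^q(s-)\big).
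\end{equation}
Thus an atom $(s,x)$ sends $V^q$ to $f_x(V^q)$. Equation (\ref{EV}) is solved pathwise in Section \ref{S4}. Finally put
\[
Y^q=V^q-1,\qquad R_q=\int_0^\iy Y^q(t)\,dt,\qquad R^o_q=\int_0^\iy e^{-\gamma t}\,Y^q(t)\,dt .
\]
These variables depend on $\pi$ only.

\section{Main results}\label{S3}

All limits are taken as $n\to\iy$. The most general result comes first.

\begin{theorem}\label{T1}
Let $\Xi$ be any probability measure on $\Delta$.
\begin{itemize}
\item[(a)] Almost surely, $S_n\sim\gamma R_n$ and $A_n\sim\gamma R_n^o$. Moreover $\E|S_n-\gamma R_n|\le C_\gamma\sqrt{\ell(n)}$ for $n\ge2$, where $C_\gamma$ depends only on $\gamma$.
\item[(b)] If the coalescent is dust-free, then $S_n/A_n\to1$ almost surely. If it has dust, then with $D(t)=\prod_{s\le t}(1-|x_s|)$, almost surely
\[
\frac{S_n}n\to\gamma\int_0^\iy D(t)\,dt,\qquad \frac{A_n}n\to\gamma\int_0^\iy e^{-\gamma t}D(t)\,dt,
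\]
so that $\lim S_n/A_n>1$.
\item[(c)] The ratio $S_n/\ell(n)$ is bounded away from $0$ and $\iy$ in probability, and
\[
\tfrac12-o(1)\le\frac{\E S_n}{\gamma\ell(n)}\le1+o(1).
\]
\end{itemize}
\end{theorem}

The limits in the case of dust are those of \cite{moe,fm,fre}. The theorem rests on the following estimate.

\begin{proposition}\label{PN}
For every $\Xi$, $n\ge1$ and $t\ge0$, almost surely,
\[
\E_\pi N^n(t)\le V^n(t)\qquad\text{and}\qquad \E_\pi|N^n(t)-V^n(t)|\le7\sqrt{V^n(t)-1}.
\]
\end{proposition}

By Theorem \ref{T1}(c), $\ell(n)$ is always the right order of magnitude. To decide when it is the right equivalent, put $\sigma^2(q)=\int\psi_x(q)^2\,\nu(dx)$ and consider the condition
\begin{equation}\label{C}\tag{C}
\int_1^n\frac{\sigma^2(q)}{\psi(q)^2}\,dq=o(\ell(n)).
\end{equation}

\begin{theorem}\label{T2}
For every $\Xi$ the following are equivalent.
\begin{itemize}
\item[(i)] Condition (\ref{C}) holds.
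\item[(ii)] Both $S_n/(\gamma\ell(n))$ and $A_n/(\gamma\ell(n))$ tend to $1$ in $L^p$ for every $p\in[1,\iy)$.
\item[(iii)] For some deterministic sequence $(c_n)$, at least one of $S_n/c_n$ and $A_n/c_n$ tends to $1$ in probability.
\end{itemize}
\end{theorem}

Let $F(u)=\nu(\{x:|x|>u\})$ be the rate of events that involve more than a fraction $u$ of the lineages.

\begin{remark}\label{RC}
Condition (\ref{C}) fails if there is dust. It holds if the coalescent is dust-free and $F(u)<\iy$ for all $u>0$. It also holds, whatever $F$ is, if $n^2/\psi(n)=o(\ell(n))$, for instance if $a>0$. These facts are verified after Lemma \ref{Lrates}.\hfill$\Diamond$
\end{remark}

\begin{theorem}\label{T3}
(a) Suppose that the coalescent is dust-free and that
\begin{equation}\label{T}\tag{T}
\lim_{u\to0}u\log\log\big(e+F(u)\big)=0 .
\end{equation}
Then, almost surely and in $L^p$ for every $p\in[1,\iy)$,
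\[
\lim_{n\to\iy}\frac{S_n}{\gamma\ell(n)}=\lim_{n\to\iy}\frac{A_n}{\gamma\ell(n)}=1 .
\]
(b) For every $c>0$ there is a $\Xi$-coalescent that comes down from infinity, satisfies (\ref{C}), and has $F(u)\le\exp(e^{c/u})$ for all small $u$, but for which
\[
\limsup_{n\to\iy}\frac{S_n}{\gamma\ell(n)}=\limsup_{n\to\iy}\frac{A_n}{\gamma\ell(n)}>1\quad\text{almost surely.}
\]
\end{theorem}

\begin{remark}
Under (\ref{R}) one has $F(u)=O(u^{-2})$. So part (a) contains \cite[Theorem 3]{lim}, and gives a strong law for both statistics for every dust-free $\Lambda$-coalescent. Part (b) shows that the limit $0$ in (\ref{T}) cannot be replaced by an upper bound by any positive constant. Condition (\ref{T}) is not necessary for an individual $\Xi$ in any sense proved here. By Theorem \ref{T1}, the strong law for $S_n$ holds exactly when $R_n\sim\ell(n)$ almost surely, but we have no explicit criterion on $\Xi$ equivalent to this.\hfill$\Diamond$
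\end{remark}

\subsection{Consequences and further comments}

Some condition beyond coming down from infinity is needed for a deterministic law, as the results of \cite{gmss} already indicate. Consider the symmetric coalescent of \cite{gms}, in which $\nu$ gives mass proportional to $k^{-\beta}$ to $x=(1/k,\dots,1/k,0,\dots)$, where $0<\beta<1$. It comes down from infinity. For this $x$ we have $\psi_x(q)\asymp q\min(1,q/k)$, so $\psi(q)\asymp q^{2-\beta}$ and $\sigma^2(q)\asymp q^{3-\beta}$. Both $\ell(n)$ and the integral in (\ref{C}) are of order $n^\beta$. Hence $\E S_n\asymp n^\beta$ and $A_n\sim S_n$ almost surely, but neither count has a deterministic equivalent.

The first estimate in \cite[Theorem 1]{lim} bounds the mean proportion of closed marks, up to a stopping time at most $t$, by $O(t^{1/3})$ under (\ref{R}). The decomposition into lines gives a linear bound for all $\Xi$. The case $n=1$ shows that this order is optimal.

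\begin{proposition}\label{Pclosed}
For all $\Xi$, $n$ and $t$,
\[
\E\Big[\sup_{0<s\le t}\frac{M^{n;c}(s)}{\gamma\int_0^sN^n(r)\,dr}\Big]\le\gamma t .
\]
\end{proposition}

\begin{proof}
A closed mark is not the first mark of its line. So, given $\Pi$, the mean measure of $M^{n;c}$ is at most $\gamma(1-e^{-\gamma s})N^n(s)\,ds\le\gamma^2sN^n(s)\,ds$. Since $N^n$ is non-increasing, the supremum is at most $\int_0^t(\gamma sN^n(s))^{-1}\,dM^{n;c}(s)$. Take expectations.
\end{proof}

We turn to the frequency spectrum. Among the marks counted by $S_n$, let $S_{n,r}$ be the number that lie on the ancestral paths of exactly $r$ of the $n$ individuals. Let $A_{n,r}$ be the number that are the first mark for exactly $r$ of them.

\begin{coro}\label{Cspec}
Assume (\ref{T}), and suppose that $\ell$ is regularly varying with index $\beta\in(0,1)$. Then almost surely, for every $r\ge1$,
\[
S_{n,r}\sim A_{n,r}\sim\frac{\beta\,\Gamma(r-\beta)}{r!\,\Gamma(1-\beta)}\,\gamma\ell(n).
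\]
\end{coro}

For $\Lambda$-coalescents with strong regular variation this was proved in \cite{bbl2}, using \cite{ghp}, and the extension to regular variation is conjectured in \cite{dk}. A version in probability, up to the normalizing constant, is sketched in \cite{lim}.

\section{The arguments}\label{S4}

We begin with the rate functions. For $q\ge1$ put
\begin{equation}\label{Eh}
h_x(q)=q\sum_i\int_0^{x_i}(x_i-y)(1-y)^{q-2}\,dy,
\end{equation}
so that $\mu_x(q)=(q-1)h_x(q)$ by Taylor's formula. Define
\begin{gather*}
\kappa(q)=\frac{aq}2+\int h_x(q)\,\nu(dx),\qquad \rho(q)=\frac1{\kappa(q)}\int h_x(q)^2\,\nu(dx),\\
w(q)=\frac q{\kappa(q)},\qquad \bl(q)=\int_1^q\frac{dp}{\kappa(p)} .
\end{gather*}

\begin{lemma}\label{Lrates}
(a) On $[1,\iy)$ the function $f_x$ is concave, the functions $f_x$, $\mu_x$ and $h_x$ are non-decreasing, and $f_x(q)/q$ and $h_x(q)/q$ are non-increasing. Also $h_x(2)=\|x\|^2$, $h_x(\iy)=|x|$, and
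\[
\|x\|^2/2\le h_x(q)\le\min(|x|,q\|x\|^2),\qquad \mu_x'(q)\le\min(1,2h_x(q)).
\]
(b) The functions $\kappa$ and $w$ are continuous and non-decreasing, $\kappa(2)=1$ and $\rho\le1$. We have $\kappa(\iy)=\iy$ if and only if the coalescent is dust-free.

\noindent(c) We have $\bl\le2\ell$ and $\bl(q)\sim\ell(q)\ge2\log q$. Condition (\ref{C}) is equivalent to
\begin{equation}\label{EC}
\int_1^q\frac{\rho(p)}{\kappa(p)}\,dp=o(\bl(q)),\qquad q\to\iy .
\end{equation}
(d) On $(1,\iy)$ we have $\rho/\kappa\le32\,w'$.
\end{lemma}

\begin{proof}
(a) The function $f_x$ is non-negative, non-decreasing and concave on $(0,\iy)$, so $f_x(q)/q$ is non-increasing. The function $\mu_x$ is convex and non-negative on $[1,\iy)$, with $\mu_x(1)=0$, so $\mu_x$ and $h_x$ are non-decreasing. By (\ref{Eh}), $h_x(q)/q$ is non-increasing. The values at $2$ and $\iy$ are computed directly. The inequalities follow, the last one from $\mu_x'=h_x+(q-1)h_x'$. Part (b) follows by integration.

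(c) For $z\in[0,1]$ and $q\ge1$ we have $0\le e^{-qz}-(1-z)^q\le qz^2/2$. For $q\ge2$ we have $\mu_x(q)\ge q\|x\|^2/2$. Hence, with $\mu(q)=(q-1)\kappa(q)$ and $q\ge2$,
\[
\mu_x\le\psi_x\le2\mu_x,\qquad \mu\le\psi\le2\mu,\qquad \psi(q)-\mu(q)\le q/2 .
\]
The last bound gives $\psi(q)/q\sim\kappa(q)$ in the dust-free case. With dust, both sides tend to $\int|x|\,d\nu$. Since $\psi(q)\le q^2/2$, we get $\ell(q)\ge2\log q$, and so $\bl\sim\ell$. On $[1,2]$ we have $1/\kappa(q)\le2/q\le q/\psi(q)$, and on $[2,\iy)$ we have $1/\kappa(q)\le2q/\psi(q)$. So $\bl\le2\ell$. Finally $\rho/\kappa=\mu^{-2}\int\mu_x^2\,d\nu$ is within a factor $4$ of $\sigma^2/\psi^2$ on $[2,\iy)$.

(d) Let $g_i$ be the contribution of $z=x_i>0$ to (\ref{Eh}), so that $g_i\le z\min(1,qz)$. Then
\[
g_i-qg_i'\ge q^2\int_0^z(z-y)\,y\,(1-y)^{q-2}\,dy\ge\frac{z\min(1,qz)^2}{32}\ge\frac{g_i^2}{32z}.
\]
For the second inequality, restrict to $y\le\min(z,1/q)/2$, where $z-y\ge z/2$ and $(1-y)^{q-2}\ge1/2$. By the Cauchy--Schwarz inequality and $|x|\le1$, summing over $i$ gives $h_x-qh_x'\ge h_x^2/32$. Hence $\kappa^2w'=\kappa-q\kappa'\ge\rho\kappa/32$.
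\end{proof}

Remark \ref{RC} now follows. With dust, $\rho$ tends to $\int|x|^2d\nu/\int|x|\,d\nu>0$, so (\ref{EC}) fails. In general $\rho(q)\le u+F(u)/\kappa(q)$, so $\rho\to0$ if $\kappa(\iy)=\iy$ and $F$ is finite. By (d), the integral in (\ref{EC}) is at most $32w(q)$, and $w(q)\sim q^2/\psi(q)$.

Next we study (\ref{EV}). For $p\ge1$ consider the subordinator
\[
\xi_p(t)=\frac{apt}2+\sum_{s\le t}h_{x_s}(p),
\]
which we also regard as a measure on the time axis. It is non-decreasing in $p$, and has mean $\kappa(p)t$ and variance $\rho(p)\kappa(p)t$. Since $h_x(2)=\|x\|^2\le1$ and $1-e^{-z/2}\ge z/3$ on $[0,1]$,
\begin{equation}\label{Eexp}
\E e^{-\xi_2(t)/2}\le e^{-t/3}.
\end{equation}

On $[1,q]$ the function $\mu_x$ is Lipschitz with constant $2q\|x\|^2$. Extend the coefficients of (\ref{EV}) as constants outside $[1,q]$. Then (\ref{EV}) is a Stieltjes equation with Lipschitz coefficients, driven by the locally finite measure $\xi_2$, and Picard iteration gives a unique solution. Read as a linear equation for $Y^q$, it yields
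\begin{equation}\label{Eprod}
Y^q(t)=Y^q(s)\exp\Big(-\frac a2\int_s^tV^q(r)\,dr\Big)\prod_{s<r\le t}\big(1-h_{x_r}(V^q(r-))\big).
\end{equation}
In particular $V^q$ is non-increasing and stays in $[1,q]$. In the same way, for $p<q$,
\begin{equation}\label{Ediff}
V^q(t)-V^p(t)=(q-p)\exp\Big(-\frac a2\int_0^t(V^q+V^p-1)\,dr\Big)\prod_{r\le t}(1-d_r),
\end{equation}
where $d_r$ is the slope of $\mu_{x_r}$ between $V^p(r-)$ and $V^q(r-)$. Thus $0\le d_r\le\mu'_{x_r}(q)\le1$, and the flow preserves order. It follows that $R_q$ is non-decreasing in $q$ and, by (\ref{Eprod}), that $R_q/(q-1)$ is non-increasing. For $s\le t$ we also obtain, with $V^q(0-)=q$,
\begin{align}
Y^q(t)&\ge(p-1)\big(1-\xi_p[s,t]\big)&&\text{if }V^q(s-)\ge p,\label{Elow}\\
Y^q(t)&\le Y^q(s)\,e^{-\xi_p(s,t]}&&\text{if }V^q(t)\ge p,\label{Eup}\\
Y^q(t)&\le Y^q(s)\,e^{-\xi_2(s,t]/2}&&\text{always.}\label{Edecay}
\end{align}
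For (\ref{Elow}), apply (\ref{Eprod}) to the solution started from $p$ just before time $s$, which lies below both $p$ and $V^q$. The other two bounds follow directly from (\ref{Eprod}). Since $Y^q(1)\le R_q$, for $T\ge1$ we have
\begin{equation}\label{Etail}
\int_T^\iy Y^q(t)\,dt\le Y^q(1)Z_T\le R_qZ_T,\qquad Z_T:=\int_T^\iy e^{-\xi_2(1,t]/2}\,dt .
\end{equation}
By (\ref{Eexp}), $\E Z_T\le3e^{-(T-1)/3}$, so $Z_T\downarrow0$ almost surely.

When $q$ is fixed we write $\theta(y)=\inf\{t:Y^q(t)\le y\}$. This vanishes for $y\ge q-1$, and
\[
R_q=\int_0^{q-1}\theta(y)\,dy .
\]

\begin{lemma}\label{LR}
Let $\bar R(q)=\E R_q$. For $1\le p<q$, $k\in\N$ and $\eta>0$,
\begin{gather}
\bl(q)/2\le\bar R(q)\le\bl(q),\qquad \E R_q^k\le k!\,\bl(q)^k,\qquad \P\big(R_q\le\eta\bl(q)\big)\le16\eta,\label{Emom}\\
\bar R(q)-\bar R(p)\ge\frac{q-p}{2\kappa(q)} .\label{Einc}
\end{gather}
In particular $R_n\uparrow\iy$ almost surely. If the coalescent is dust-free, then almost surely
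\begin{equation}\label{Elate}
Y^n(t)+\int_t^\iy Y^n(s)\,ds=o(R_n)\quad\text{for all }t>0 .
\end{equation}
\end{lemma}

\begin{proof}
The upper bound on the mean uses the test function $\bl$, as suggested in \cite{bbl2}. With $V=V^q$, the chain rule and the concavity of $\bl$ give
\[
\bl(q)\ge\int_0^\iy\frac{aV(s)(V(s)-1)}{2\kappa(V(s))}\,ds+\sum_s\frac{\mu_{x_s}(V(s-))}{\kappa(V(s-))} .
\]
By the compensation formula the right side has mean $\bar R(q)$. By the Markov property, $\E[\int_t^\iy Y^q\,ds\mid\FF_t]\le\bl(q)$. Writing $R_q^k$ as $k!$ times an integral over $t_1<\dots<t_k$ and conditioning repeatedly gives the moment bound.

In (\ref{Ediff}) use $V^q+V^p-1\le2q$ and $d_r\le\mu_{x_r}'(q)\le\min(1,2h_{x_r}(q))$. The exponential formula for $\pi$ gives $\E[V^q(t)-V^p(t)]\ge(q-p)e^{-2\kappa(q)t}$. Integrating in $t$ proves (\ref{Einc}), and Riemann sums then give $\bar R\ge\bl/2$.

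Let $\eps=4\eta$, and let $J$ be the set of $p\in(1,q)$ with $\xi_p(\eps/\kappa(p))\ge1/2$. Each $p$ lies in $J$ with probability at most $2\eps$. So $\int_Jdp/\kappa(p)<\bl(q)/2$ with probability at least $1-4\eps$. For $p\notin J$, (\ref{Elow}) gives $\theta((p-1)/2)>\eps/\kappa(p)$. Since $2R_q\ge\int_1^q\theta((p-1)/2)\,dp$, on this event $R_q>\eps\bl(q)/4$. This completes (\ref{Emom}).

It suffices to prove (\ref{Elate}) for a fixed $t$, and by (\ref{Edecay}) only its first term needs attention. If $V^n(t)$ is bounded in $n$, the claim is clear. Otherwise $p=V^n(t)\uparrow\iy$, and (\ref{Eup}) gives
\[
Y^n(t)\le Y^n(t/2)\,e^{-\xi_p(t/2,t]}\le\frac{2R_n}t\,e^{-\xi_p(t/2,t]} .
\]
Without dust, either $a>0$ or $\sum_{t/2<s\le t}|x_s|=\iy$ almost surely. In both cases $\xi_p(t/2,t]\to\iy$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PN}]
Write $N=N^n$ and $V=V^n$. Given $\pi$, the process $V$ is deterministic and $N$ is a Markov chain. It jumps from $b$ to $K_x(b)$ at an atom $(s,x)$, and from $b$ to $b-1$ at rate $a\binom b2$. So for $G(b,q)$ continuously differentiable in $q$,
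\begin{align}
\E_\pi G(N(t),V(t))=G(n,n)&+\sum_{s\le t}\E_\pi\,\mathcal J_{x_s}G(N(s-),V(s-))\notag\\
&+a\int_0^t\E_\pi\,\mathcal KG(N(s),V(s))\,ds,\label{Efwd}
\end{align}
where
\begin{align*}
\mathcal J_xG(b,q)&=\E\,G(K_x(b),f_x(q))-G(b,q),\\
\mathcal KG(b,q)&=\binom b2\big(G(b-1,q)-G(b,q)\big)-\frac{q(q-1)}2\,\partial_qG(b,q).
\end{align*}
The series converges absolutely, because $\P(K_x(b)\ne b)\le b^2\|x\|^2$ and $\mu_x(q)\le q^2\|x\|^2$.

\emph{The mean.} Let $\bar N=\E_\pi N$. By (\ref{Efwd}) and Jensen's inequality, $\bar N(s)\le f_{x_s}(\bar N(s-))$ at each atom, and the continuous part of $\bar N$ has density at most $-a\bar N(\bar N-1)/2$. Since $f_x$ is non-decreasing and $1$-Lipschitz, neither the jumps nor the continuous part can increase $((\bar N-V)^+)^2$. This quantity starts at $0$, so $\bar N\le V$.

\emph{One event.} Fix $x$ and omit it from the notation. We claim that for integers $b\ge1$,
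\begin{equation}\label{Evar}
\Var K(b)\le2f(b)\mu(b)/b .
\end{equation}
This is trivial for $b=1$. For $b\ge2$, let $\varphi=f(b)-f(b-1)$ be the probability that the color of a given block differs from all the others. Given the other colors, $K(b)$ is a constant plus the indicator of this event. So the Efron--Stein inequality \cite[Theorem 3.1]{blm} and Jensen's inequality give $\Var K(b)\le b\varphi(1-\varphi)$. Since $f(q)/q$ is non-increasing, $\varphi\le f(b)/b$. Since $\mu(q)/(q(q-1))$ is non-increasing, $1-\varphi=\mu(b)-\mu(b-1)\le2\mu(b)/b$. This proves (\ref{Evar}).

Now take $G(b,q)=((1-b/q)^+)^2$. We show that for $q\ge2$ and all $b\ge1$,
\begin{equation}\label{EG}
\mathcal J_xG(b,q)\le6\Big(\frac1{f(q)}-\frac1q\Big)=\frac{6\mu(q)}{qf(q)},\qquad \mathcal KG(b,q)\le6\,\frac{q-1}{2q}.
\end{equation}
Suppose first that $b\le q$. Then $(b/q)f(q)\le f(b)\le f(q)$ and $\mu(b)/b\le\mu(q)/q$, so
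\[
\E\big(f(q)-K(b)\big)^2=(f(q)-f(b))^2+\Var K(b)\le f(q)^2G(b,q)+2f(q)\mu(q)/q .
\]
This gives the first bound. Direct calculation gives the second:
\[
\mathcal KG(b,q)=-b\Big(1-\frac bq\Big)^2+\frac{b(b-1)}{2q^2}\le\frac{q-1}{2q}.
\]
Suppose next that $b>q$, and let $b'=\lceil q\rceil\le b$. Using the first $b'$ of the $b$ colors, we have $(f(q)-K(b))^+\le(f(b')-K(b'))^+$. Moreover $f(b')/b'\le f(q)/q$ and $\mu(b')\le\mu(q)(q+1)/(q-1)\le3\mu(q)$. So (\ref{Evar}) for $b'$ gives the first bound. Finally, $\mathcal KG(b,q)$ vanishes if $b\ge q+1$, and is otherwise at most $\binom b2q^{-2}\le3(q-1)/(2q)$. This proves (\ref{EG}).

\emph{Conclusion.} By the chain rule,
\[
\frac1{V(t)}-\frac1n=\sum_{s\le t}\Big(\frac1{f_{x_s}(V(s-))}-\frac1{V(s-)}\Big)+a\int_0^t\frac{V(s)-1}{2V(s)}\,ds .
\]
If $V(t)\ge2$, then (\ref{Efwd}) and (\ref{EG}) give $\E_\pi G(N(t),V(t))\le6/V(t)$. That is,
\[
\E_\pi\big((V(t)-N(t))^+\big)^2\le6V(t)\le12\,(V(t)-1).
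\]
If $V(t)<2$, the left side is at most $V(t)-1$, because $N\ge1$. Since $\bar N\le V$, we have $\E_\pi|N(t)-V(t)|\le2\E_\pi(V(t)-N(t))^+$. It remains to note that $2\sqrt{12}<7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Lengths.} Let $H_n=\int_0^\iy|N^n(t)-V^n(t)|\,dt$. Apply Proposition \ref{PN}, with the Cauchy--Schwarz inequality on $[0,1]$ and (\ref{Edecay}) on $[1,\iy)$. This gives
\[
\E_\pi H_n\le W\sqrt{R_n},\qquad W=7\Big(1+\int_1^\iy e^{-\xi_2(1,t]/4}\,dt\Big).
\]
By (\ref{Eexp}) and Minkowski's inequality, $\E W^2\le49^2$. Hence $\E H_n\le49\sqrt{\bl(n)}$.

Let $n_j=\min\{n:R_n\ge j^3\}$, which is a function of $\pi$. Since $R_{n+1}/R_n\le n/(n-1)$, we have $R_{n_j}\sim j^3$. Also $\sum_j\E_\pi H_{n_j}/R_{n_j}<\iy$, so $H_{n_j}=o(R_{n_j})$ almost surely. Both $N^n$ and $V^n$ are non-decreasing in $n$. So for $n_j\le n\le n_{j+1}$,
\[
H_n\le H_{n_j}+H_{n_{j+1}}+R_{n_{j+1}}-R_{n_j}.
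\]
Therefore
\begin{equation}\label{EH}
H_n=o(R_n)\quad\text{and}\quad L_n\sim R_n,\quad\text{almost surely.}
\end{equation}

For $T\ge1$ we have $\tau^n\le T+\int_T^\iy(N^n-1)\,dt\le T+H_n+R_nZ_T$. So $\tau^n=o(R_n)$ almost surely. Since $\E_\pi N^n\le V^n$ and $Y^n(1)$ is independent of $Z_T$, we also have $\E\tau^n\le T+\bl(n)\E Z_T$. Taking $T=1+3\log(1+\bl(n))$ gives $\E\tau^n\le4+3\log(1+\bl(n))$.

\emph{Sites.} Write $S_n=P_n+P_n'$, where $P_n$ counts the marks on lines $2,\dots,n$, and $P_n'$ counts those on line $1$ before $\tau^n$. Given $\Pi$ and $\pi$, the sequence $(P_n)$ is a Poisson process of rate $\gamma$ sampled at the times $L_n\uparrow\iy$. So $P_n\sim\gamma L_n$, and similarly $P_n'=o(R_n)$, almost surely. Hence $S_n\sim\gamma R_n$. Moreover
\[
\E|S_n-\gamma R_n|\le\sqrt{\gamma\bl(n)}+\gamma\E H_n+\gamma\E\tau^n\le C_\gamma\sqrt{\ell(n)} .
\]
Part (c) now follows from (\ref{Emom}) and $\bl\sim\ell$.

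\emph{Alleles.} We bound $A_n$ from below by counting marked lines, much as \cite{fm} counts marked external branches. Let $Q_n$ be the number of lines among $2,\dots,n$ that carry a mark, so that $Q_n\le A_n\le S_n$. Given $\Pi$ and $\pi$, $Q_n$ is a partial sum of independent indicators, with mean
\[
\sum_{k=2}^n(1-e^{-\gamma T_k})=\gamma\int_0^\iy e^{-\gamma t}(N^n(t)-1)\,dt=\gamma R_n^o+o(R_n).
\]
By (\ref{Etail}), $R_n\le(1+Z_1)\int_0^1Y^n\,dt\le(1+Z_1)e^\gamma R_n^o$. So the mean is equivalent to $\gamma R_n^o$ and diverges. The strong law for independent indicators gives $Q_n\sim\gamma R_n^o$ almost surely.

If the coalescent is dust-free, (\ref{Elate}) gives $R_n^o\sim R_n$. Then $Q_n\sim A_n\sim S_n$, and the proof is complete in this case.

Suppose there is dust, so that $\sum_{s\le t}|x_s|<\iy$. Let $\zeta\in(0,\iy]$ be the time of the first atom with $|x|=1$. By (\ref{Eprod}), $Y^n(t)\ge(n-1)D(t)$, so $V^n(s-)\uparrow\iy$ for finite $s\le\zeta$. Using (\ref{Eprod}) again, $Y^n(t)/(n-1)\to D(t)$ for every $t$. By (\ref{Edecay}) and dominated convergence,
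\[
R_n/n\to\int_0^\iy D(t)\,dt>0,\qquad R_n^o/n\to\int_0^\iy e^{-\gamma t}D(t)\,dt>0 .
\]
It remains to show that $A_n-Q_n=o(n)$. An open mark on line $k\ge2$ that is not the first mark of that line lies in the set
\[
I_k=\{t<T_k:\ \{k\}\text{ is not a block of }\Pi(t)\}.
\]
By Kingman's paintbox theorem, for each $t$ the least elements of the non-singleton blocks of $\Pi(t)$ form a set of density zero, almost surely. Fubini's theorem and bounded convergence show that $I_2\cap[0,T],\dots,I_n\cap[0,T]$ have total length $o(n)$. The remaining parts of these sets have total length at most $H_n+R_nZ_T$. Letting $T\to\iy$, we see that $I_2,\dots,I_n$ have total length $o(n)$. They therefore carry $o(n)$ marks, almost surely. Since also $P_n'=o(n)$, the claim follows.
\end{proof}

It remains to compare $R_q$ with $\bl(q)$. Fix $\delta\in(0,1/4)$. Call a level $p>1$ \emph{good} if
\[
\sup_{t\le2/(\delta\kappa(p))}|\xi_p(t)-\kappa(p)t|\le\delta^2,
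\]
and \emph{bad} otherwise. If $p$ is good, then on every subinterval of $[0,2/(\delta\kappa(p))]$ the mass of $\xi_p$ is within $2\delta^2$ of $\kappa(p)$ times the length. The next lemma is a pathwise statement.

\begin{lemma}\label{Lpath}
(a) For all $q>1$,
\[
\bl(q)\le\Big(\frac1{(1-\delta)(1-2\delta)}+\delta\Big)R_q+\int_1^q\ind{p\text{ bad}}\frac{dp}{\kappa(p)} .
\]
(b) Suppose that all levels $p\ge p_0$ are good. Put $t_0=1/(\delta\kappa(p_0))$ and $y_0=\max(p_0,Y^q(t_0))$. Then
\[
\frac{R_q}{1+\delta}\le(1+2\delta)\big(\bl(q)+\delta R_q\big)+\frac1\delta\Big(t_0y_0+\int_{t_0}^\iy Y^q(t)\,dt\Big).
\]
\end{lemma}

\begin{proof}
Throughout, $y\in(0,q-1)$ and $p=1+y$.

(a) Levels with $\kappa(p)\theta(y)>1/\delta$ contribute at most $\delta\int\theta(y)\,dy=\delta R_q$ to $\bl(q)$. Let $p$ be a good level with $\kappa(p)\theta(y)\le1/\delta$. Put $s=\theta(y)$ and $t=\theta((1-\delta)y)$. Then $V^q(s-)\ge p$, so (\ref{Elow}) gives $\xi_p[s,t]\ge\delta$. If $t\le2/(\delta\kappa(p))$, goodness gives $\kappa(p)(t-s)\ge\delta-2\delta^2$. Otherwise $\kappa(p)(t-s)>1/\delta$. In both cases
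\[
\frac{\delta(1-2\delta)}{\kappa(p)}\le\theta((1-\delta)y)-\theta(y).
\]
The right side is non-negative for all $y$, and its integral over $(0,q-1)$ is at most $\delta R_q/(1-\delta)$. This proves (a).

(b) We start from the identity
\[
\int_0^{q-1}\big(\theta(y)-\theta((1+\delta)y)\big)\,dy=\frac{\delta R_q}{1+\delta}.
\]
The range $y\le y_0$ contributes at most
\[
\int_0^{y_0}\theta(y)\,dy=\int_0^\iy\min(Y^q(t),y_0)\,dt\le t_0y_0+\int_{t_0}^\iy Y^q(t)\,dt .
\]
For $y>y_0$, put $s=\theta((1+\delta)y)$ and $t=\theta(y)$, so that $s\le t\le t_0$. By continuity of $\kappa$ there is $p'\in[p_0,p]$ with $\kappa(p')=\min(\kappa(p),1/(\delta s))$. For $r\in(s,t)$, (\ref{Eup}) gives $y<Y^q(r)\le(1+\delta)y\,e^{-\xi_{p'}(s,r]}$, and hence $\xi_{p'}(s,r]<\delta$. On the other hand $p'$ is good and $s\le1/(\delta\kappa(p'))$. So $\xi_{p'}(s,r]\ge\delta$ for $r=s+(\delta+2\delta^2)/\kappa(p')$. This $r$ is therefore at least $t$, which gives
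\[
t-s\le\frac{\delta(1+2\delta)}{\kappa(p')}\le\delta(1+2\delta)\Big(\frac1{\kappa(p)}+\delta\theta(y)\Big).
\]
Integrate over $y$ and divide by $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Clearly (ii) implies (iii).

\emph{(i) implies (ii).} By Doob's inequality, $\P(p\text{ bad})\le2\delta^{-5}\rho(p)$. Lemma \ref{Lpath}(a), (\ref{EC}) and $\bar R\le\bl$ give
\[
\limsup_{q\to\iy}\frac{\E(\bl(q)-R_q)^+}{\bl(q)}\le\frac1{(1-\delta)(1-2\delta)}+\delta-1 .
\]
Let $\delta\to0$. Since $\bar R\le\bl$, we have $\E|R_q-\bl(q)|\le2\E(\bl(q)-R_q)^+$. Thus
\begin{equation}\label{Eweak}
R_q/\bl(q)\to1\quad\text{in }L^1\text{ as }q\to\iy .
\end{equation}
Condition (\ref{C}) excludes dust, so Theorem \ref{T1} gives both limits in (ii) in probability. Now $\E L_b\le\bl(b)$ for every $b$, so the argument for (\ref{Emom}) gives $\E L_n^k\le k!\,\bl(n)^k$. Given $\Pi$, the variable $S_n\ge A_n$ is Poisson with mean $\gamma(L_n+\tau^n)\le2\gamma L_n$. So both ratios are bounded in every $L^p$, and (ii) follows.

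\emph{(iii) implies (i).} If there is dust, then $\operatorname{Cov}(D(s),D(t))=\Var D(s)\cdot\E D(t-s)>0$ for $0<s\le t$. Neither limit in Theorem \ref{T1}(b) is then constant, and (iii) fails. So we may assume that the coalescent is dust-free, and then $\gamma R_n/c_n\to1$ in probability. By (\ref{Emom}), $R_n/\bar R(n)$ has mean one and is bounded in $L^4$. Uniform integrability gives $c_n\sim\gamma\bar R(n)$ and
\begin{equation}\label{Esmall}
\Var R_n=o(\bl(n)^2).
\end{equation}

We now bound the variance from below. Let $n\ge4$. The function $\bar R$ is continuous, since it is non-decreasing, is at most $\bl$, and $\bar R(q)/(q-1)$ is non-increasing. The square integrable martingale
\[
\E[R_n\mid\FF_t]=\int_0^tY^n(s)\,ds+\bar R(V^n(t))
\]
has, by (\ref{Einc}), a jump of size at least $\mu_x(V^n(s-))/(2\kappa(V^n(s-)))$ at an atom $(s,x)$. Therefore
\[
\Var R_n\ge\E\int_0^\iy\frac{Y^n(t)^2}{4\kappa(V^n(t))^2}\int h_x(V^n(t))^2\,\nu(dx)\,dt .
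\]
While $V^n(t)\ge n/2$, we have $Y^n(t)\ge n/4$ and $h_x(V^n(t))\ge h_x(n)/2$. The integrand in $t$ is then at least $n^2\rho(n)/(256\kappa(n))$. By (\ref{Elow}) and Markov's inequality, $\P(V^n(t)\ge n/2)\ge1-2\kappa(n)t$. So the expected time spent above $n/2$ is at least $1/(4\kappa(n))$, and
\[
\Var R_n\ge\rho(n)w(n)^2/1024 .
\]

With (\ref{Esmall}) this gives $\rho w^2=o(\bl^2)$ along the integers. The same holds along the reals, because $h_x$, $\kappa$ and $\bl$ change by a factor at most $2$ between $q\ge2$ and $\lceil q\rceil$. Given $\eps>0$, there is thus $p_0$ such that each $p\ge p_0$ satisfies $\rho(p)\le\eps$ or $w(p)\le\eps\bl(p)$. By Lemma \ref{Lrates}(d),
\[
\int_{p_0}^q\frac{\rho(p)}{\kappa(p)}\,dp\le\eps\bl(q)+32\int_{p_0}^q\ind{w(p)\le\eps\bl(q)}\,w'(p)\,dp\le33\,\eps\bl(q).
\]
This proves (\ref{EC}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
Convergence in $L^p$ follows from Theorem \ref{T2} and Remark \ref{RC}. For the almost sure statement, it suffices to show that for each $\delta$, almost surely all sufficiently large levels are good. Indeed, Lemma \ref{Lpath} and (\ref{Elate}) then give $R_n\sim\bl(n)$ on letting $\delta\to0$, and Theorem \ref{T1} applies.

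Let $\eps=\delta^3/4$. Choose $p_j$ with $\kappa(p_j)=(1+\eps)^j$, and put $t_j=4/(\delta\kappa(p_j))$. We claim that almost surely, for all large $j$,
\begin{equation}\label{Egrid}
\sup_{t\le t_j}|\xi_{p_j}(t)-\kappa(p_j)t|\le\delta^2/2 .
\end{equation}
Let $u_j=\eta/\log j$, with $\eta>0$ to be chosen. By (\ref{T}), $F(u_j)\le\exp(\sqrt j)$ for large $j$. Hence $\sum_jt_jF(u_j)<\iy$. So almost surely, for large $j$, there is no atom with $|x|>u_j$ in $[0,t_j]$. The contribution of such atoms to $\kappa(p_j)t_j$ is at most $t_jF(u_j)$, which tends to $0$.

The compensated sum of $h_{x_s}(p_j)$ over the other atoms is a martingale. Its jumps lie in $[0,u_j]$, and its variance at time $t_j$ is at most $u_j\kappa(p_j)t_j=4u_j/\delta$. By Bernstein's inequality in its maximal form, its modulus exceeds $\delta^2/4$ on $[0,t_j]$ with probability at most $2e^{-c_\delta/u_j}=2j^{-c_\delta/\eta}$, where $c_\delta>0$ depends only on $\delta$. Taking $\eta=c_\delta/2$ and using the Borel--Cantelli lemma proves (\ref{Egrid}).

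Now let $p\in[p_j,p_{j+1}]$ and $t\le2/(\delta\kappa(p))$, so that $t\le t_{j+1}\le t_j$. We have $\xi_{p_j}\le\xi_p\le\xi_{p_{j+1}}$ and $(\kappa(p_{j+1})-\kappa(p_j))t\le2\eps/\delta=\delta^2/2$. So (\ref{Egrid}) for $j$ and $j+1$ shows that $p$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Let $\eps=\min(c/2,1/4)$. For $j\ge2$ put
\[
u_j=\eps/\log j,\qquad b_j=b\,(j!)^3,\qquad k_j=(j!)^8,\qquad n_j=jk_j .
\]
Let $x^j\in\Delta$ have $k_j$ entries equal to $u_j/k_j$ and all others zero. Take $a=0$ and $\nu=\sum_j(b_j/u_j)\delta_{x^j}$, with $b>0$ chosen so that $\Xi(\Delta)=\sum_jb_ju_j/k_j=1$. For small $u$,
\[
F(u)=\sum_{2\le j<e^{\eps/u}}b_j/u_j\le\exp(e^{2\eps/u}).
\]

Since $f_{x^j}(q)\le q(1-u_j)+k_j$, Lemma \ref{Lrates}(a) shows that events of type $x^j$ contribute to $\kappa(q)$ an amount between
\[
b_j\Big(1-\frac{k_j}{u_jq}\Big)\qquad\text{and}\qquad b_j\min(1,q/k_j).
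\]
In particular $\kappa(q)\ge b_j/2$ for $q\ge q_j:=2k_j/u_j$, and $n_{j-1}<q_j<n_j$ for large $j$. The coalescent is thus dust-free, and (\ref{C}) holds by Remark \ref{RC}. Since $\sum_jb_j^{-1}\log(n_{j+1}/n_j)<\iy$, we have $\sum_{k\ge2}1/((k-1)\kappa(k))<\iy$. The terms of this series are the reciprocals of the mean rates of decrease of the number of blocks, so the coalescent comes down from infinity by \cite[Proposition 32]{sch}.

As $w$ is non-decreasing, for large $j$
\[
\bl(n_j)\le w(n_{j-1})\log n_{j-1}+w(q_j)\log\frac{q_j}{n_{j-1}}+\frac{2n_j}{b_j}\le\frac{3n_j}{b_j}.
\]
Here the first two terms, divided by $n_j/b_j$, are $O(j^{-4}\log j)$ and $O(j^{-1}\log^2j)$.

Let $s_j=\eps/b_j$. The events that $\pi$ has no atom of type $x^j$ in $[0,s_j]$ are independent, with probabilities $e^{-\eps/u_j}=1/j$. So infinitely many of them occur. The contribution of the other types to $\xi_{n_j}(s_j)$ has mean at most
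\[
s_j\Big(\sum_{i<j}b_i+n_j\sum_{i>j}b_i/k_i\Big)=O(j^{-3}).
\]
Almost surely it is therefore at most $1/j$ for all large $j$. Hence the events $G_j=\{\xi_{n_j}(s_j)\le1/j\}\in\FF_{s_j}$ occur infinitely often, almost surely.

On $G_j$, (\ref{Elow}) gives $Y^{n_j}(s_j)\ge y_j:=(1-1/j)(n_j-1)$. So $R_{n_j}\ge s_jy_j+\hat R_j$, where $\hat R_j$ is the variable $R_{1+y_j}$ computed from $\pi$ shifted by $s_j$. For large $j$ we have $s_jy_j\ge\eps\bl(n_j)/4$. By (\ref{Eweak}) and the concavity of $\bl$, the event
\[
B_j=\{\hat R_j\ge(1-\eps/8)\bl(n_j)\}
\]
has probability tending to $1$. It is independent of $\FF_{s_j}$, and hence of $(G_i)_{i\ge j}$. Decomposing according to the largest $j\in[m,m']$ for which $G_j$ occurs, and letting $m'\to\iy$, we obtain
\[
\P\Big(\bigcup_{j\ge m}(G_j\cap B_j)\Big)\ge\inf_{j\ge m}\P(B_j).
\]
The right side tends to $1$ as $m\to\iy$. So almost surely $R_{n_j}\ge(1+\eps/8)\bl(n_j)$ infinitely often, and Theorem \ref{T1} finishes the proof.
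\end{proof}

\begin{proof}[Proof of Corollary \ref{Cspec}]
With dust, $\ell$ would be asymptotically linear. So the coalescent is dust-free and Theorem \ref{T3}(a) applies. Fix a rational $z\in(0,1)$ and put $m=\lfloor(1-z)n\rfloor$. Let $X_n$ be the number of marks counted by $S_n$ that are carried by at least one of $1,\dots,m$. Then $S_m\le X_n\le S_m+P_n'$. So $X_n/S_n\to(1-z)^\beta$ almost surely, and this ratio lies in $[0,1]$ (we set $0/0=0$).

Let $\mathcal G_n$ be the $\sigma$-field of events of the marked genealogy that are invariant under permutations of $1,\dots,n$. These $\sigma$-fields decrease. By reverse martingale convergence applied to $\sup_{k\ge k_0}|X_k/S_k-(1-z)^\beta|$, followed by $k_0\to\iy$, we get $\E[X_n/S_n\mid\mathcal G_n]\to(1-z)^\beta$ almost surely. By exchangeability,
\[
\E[X_n/S_n\mid\mathcal G_n]=\sum_{r\ge1}\frac{S_{n,r}}{S_n}\bigg(1-\binom{n-r}m\Big/\binom nm\bigg).
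\]
The ratio of binomial coefficients is at most $(1-m/n)^r$, and tends to $z^r$ for fixed $r$. Hence, almost surely, for all rational $z\in(0,1)$,
\[
\sum_{r\ge1}\frac{S_{n,r}}{S_n}\,z^r\to1-(1-z)^\beta=\sum_{r\ge1}\frac{\beta\,\Gamma(r-\beta)}{r!\,\Gamma(1-\beta)}\,z^r .
\]
The continuity theorem for generating functions gives the claim for $S_{n,r}$. For $A_{n,r}$, let $X_n$ count the marks before $\tau^n$ that are the first mark for one of $1,\dots,m$. Then $A_m\le X_n\le A_m+P_n'$, and the same argument applies.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ban} V. Bansaye. Approximation of stochastic processes by non-expansive flows and coming down from infinity. arXiv:1511.07396.

\bibitem{bg} A.-L. Basdevant and C. Goldschmidt. Asymptotics of the allele frequency spectrum associated with the Bolthausen--Sznitman coalescent. \emph{Electron. J. Probab.} 13 (2008), 486--512.

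\bibitem{bbl1} J. Berestycki, N. Berestycki and V. Limic. The $\Lambda$-coalescent speed of coming down from infinity. \emph{Ann. Probab.} 38 (2010), 207--233.

\bibitem{bbl2} J. Berestycki, N. Berestycki and V. Limic. Asymptotic sampling formulae for $\Lambda$-coalescents. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 50 (2014), 715--731.

\bibitem{blm} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{dk} C. S. Diehl and G. Kersting. Tree lengths for general $\Lambda$-coalescents and the asymptotic site frequency spectrum around the Bolthausen--Sznitman coalescent. \emph{Ann. Appl. Probab.} 29 (2019), 2700--2743.

\bibitem{dk99} P. Donnelly and T. G. Kurtz. Particle representations for measure-valued population models. \emph{Ann. Probab.} 27 (1999), 166--205.

\bibitem{drm} M. Drmota, A. Iksanov, M. M\"ohle and U. R\"osler. Asymptotic results concerning the total branch length of the Bolthausen--Sznitman coalescent. \emph{Stochastic Process. Appl.} 117 (2007), 1404--1421.

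\bibitem{ewens} W. J. Ewens. The sampling theory of selectively neutral alleles. \emph{Theor. Popul. Biol.} 3 (1972), 87--112.

\bibitem{fre} F. Freund. Almost sure asymptotics for the number of types for simple $\Xi$-coalescents. \emph{Electron. Commun. Probab.} 17 (2012), no.~3.

\bibitem{fm} F. Freund and M. M\"ohle. On the number of allelic types for samples taken from exchangeable coalescents with mutation. \emph{Adv. Appl. Probab.} 41 (2009), 1082--1101.

\bibitem{ghp} A. Gnedin, B. Hansen and J. Pitman. Notes on the occupancy problem with infinitely many boxes: general asymptotics and power laws. \emph{Probab. Surv.} 4 (2007), 146--171.

\bibitem{gmss} A. Gonz\'alez Casanova, V. Mir\'o Pina, E. Schertzer and A. Siri-J\'egousse. Asymptotics of the frequency spectrum for general Dirichlet $\Xi$-coalescents. \emph{Electron. J. Probab.} 29 (2024), no.~12.

\bibitem{gms} A. Gonz\'alez Casanova, V. Mir\'o Pina and A. Siri-J\'egousse. The symmetric coalescent and Wright--Fisher models with bottlenecks. arXiv:1903.05642.

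\bibitem{king} J. F. C. Kingman. The coalescent. \emph{Stochastic Process. Appl.} 13 (1982), 235--248.

\bibitem{lim0} V. Limic. On the speed of coming down from infinity for $\Xi$-coalescent processes. \emph{Electron. J. Probab.} 15 (2010), 217--240.

\bibitem{lim} V. Limic. Genealogies of regular exchangeable coalescents with applications to sampling. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 48 (2012), 706--720. arXiv:1004.3897.

\bibitem{moe} M. M\"ohle. Asymptotic results for coalescent processes without proper frequencies and applications to the two-parameter Poisson--Dirichlet coalescent. \emph{Stochastic Process. Appl.} 120 (2010), 2159--2173.

\bibitem{ms} M. M\"ohle and S. Sagitov. A classification of coalescent processes for haploid exchangeable population models. \emph{Ann. Probab.} 29 (2001), 1547--1562.

\bibitem{pit} J. Pitman. Coalescents with multiple collisions. \emph{Ann. Probab.} 27 (1999), 1870--1902.

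\bibitem{sag} S. Sagitov. The general coalescent with asynchronous mergers of ancestral lines. \emph{J. Appl. Probab.} 36 (1999), 1116--1125.

\bibitem{sch} J. Schweinsberg. Coalescents with simultaneous multiple collisions. \emph{Electron. J. Probab.} 5 (2000), no.~12.

\end{thebibliography}

\end{document}
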